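\documentclass[aps,prc,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact string tension fluctuations of transient color fields\\ in d+Au and Au+Au collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong color field (SCF) models of strangeness production represent field fluctuations by a fitted string tension, or by an assumed distribution of tensions. We derive this distribution from the classical Yang--Mills field of two colliding nuclei in the McLerran--Venugopalan model. At the initial time the result is exact to all orders in both color sources, for any number of colors and any transverse profiles. For SU(3) and locally isotropic sources it is $P(x)=(7x^5-55x^3+15x^2+210x+210)e^{-x}/960$, where $x=\kappa/\sigma$ and $\sigma$ is the only scale. At lowest order in the sources we obtain the distribution at every proper time, and show that it tends to the Gaussian law of color ropes. In the locally constant field approximation, quark spectra and flavor suppression factors follow in closed form. The spectra have a thermal tail with $T=\sqrt{2\av{\kappa}/37\pi}$. The effective tension extracted from a flavor ratio increases with mass and always exceeds $1.49\av{\kappa}$. We also determine the slope for a pulse of finite duration and bound the effect of the chromomagnetic field. Once the strangeness suppression factor and the masses are fixed, the enhancement of multi-strange diquarks has no free parameter.
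\end{abstract}

\maketitle

\section{Introduction}

Hyperon yields in nuclear collisions are sensitive to the longitudinal chromoelectric field left behind by the nuclei. In string models the strength of this field is expressed by the string tension $\kappa=|e_{\rm eff}E|$, the force on a produced quark. A heavy flavor $Q$ is suppressed relative to a light quark $q$ by the Schwinger factor \cite{schwinger}
\begin{equation}
\gamma_Q=\exp\left[-\pi(m_Q^2-m_q^2)/\kappa\right].
\label{eq:fixed}
\end{equation}
Topor Pop, Gyulassy, Barrette, Gale, Jeon and Bellwied \cite{topor} described nuclear modification factors at $\sqrt{s_{NN}}=200$ GeV by raising $\kappa$ from 1 GeV/fm to 1.5--2 GeV/fm in $d$+Au and to 2--3 GeV/fm in Au+Au collisions. In Au+Au, the lower value sufficed for bulk hadrons, while multi-strange hyperons preferred the higher one. They attributed this pattern to fluctuations of transient color fields and proposed the $\Xi$ and $\Omega$ yields as a test. Each of their calculations, however, uses one fixed tension. To make the test quantitative one needs the distribution of $\kappa$.

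Bialas \cite{bialas} observed that a Gaussian distribution of $\sqrt\kappa$ converts the Schwinger spectrum into a thermal one, with $T=\sqrt{\av\kappa/2\pi}$. Related spectra have been obtained from field screening \cite{florkowski} and from a collective quantum model of the string \cite{steinke}. Pirner, Kopeliovich and Reygers \cite{pirner} adopted the Bialas ansatz, fitted its width and applied it to hyperons. Rope models add color charges by a random walk \cite{biro,bierlich}, which gives a Gaussian color field when the charges are numerous \cite{jeon}. These models and the related closepacking model are in current use for strangeness and charm \cite{altmann,rosenkvist}. Pulses of prescribed amplitude were studied in Refs.~\cite{prozorkevich,levai}, and L\'evai and Skokov \cite{levai} found that they require flavor dependent effective tensions.

The classical field actually produced by two sheets of random color charge is the glasma \cite{mv,kmw,lappi}. Its mean energy-momentum tensor and the two-point correlations of that tensor are known analytically \cite{albacete,guerrero,robicheaux}. Recently Benoit, Nonaka and Taya \cite{wagashi} computed Schwinger production in the glasma numerically, by applying the constant field rate cell by cell. Low moments of the field cannot give this average analytically, because the rate is not a polynomial in the field and weights its largest values. To our knowledge the full distribution has not been derived before.

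In this paper we derive it. The main results are the generating function (\ref{eq:master}), the SU(3) distributions (\ref{eq:P}) and (\ref{eq:joint}), their time dependence (\ref{eq:blocks}), and the rates (\ref{eq:rates}). The exponential tail that Bialas had to assume turns out to follow from the commutator term of the Yang--Mills field strength.

Section II gives the statistics of the field and makes no assumption about particle production. In Sec.~III we compute spectra and suppression factors with the local Schwinger formula. Section IV contains the conclusions and the limitations of the calculation.

\section{Strong color fields in the glasma}

\subsection{Initial fields}

We absorb the coupling into the fields, which are traceless Hermitian $N\times N$ matrices, and normalize the generators by $\tr t^at^b=\delta^{ab}/2$. In the McLerran--Venugopalan (MV) model \cite{mv} a nucleus is the limit $\epsilon\to0$ of $1/\epsilon$ independent layers. Layer $k$ carries a centered Gaussian potential $\Lambda_k=\Lambda_k^at^a$, with
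\begin{equation}
\av{\Lambda_k^a(\bm x)\Lambda_k^b(\bm y)}=\epsilon\,\delta^{ab}G(\bm x,\bm y).
\end{equation}
We assume infrared and ultraviolet regulators that make $G$ smooth. Otherwise $G$ is arbitrary, so it can describe a proton, a deuteron or a gold nucleus with given nucleon positions. Let $V_k=e^{i\Lambda_1}\cdots e^{i\Lambda_k}$, and let $V$ be the product over all layers. The transverse potential of the nucleus is $\alpha^i=-i(\partial^iV)V^\dagger$. At proper time $\tau=0^+$ the only fields are longitudinal. Up to sign conventions they are \cite{kmw,lappi}
\begin{equation}
E=i[\alpha_1^i,\alpha_2^i],\qquad B=i\epsilon^{ij}[\alpha_1^i,\alpha_2^j],
\label{eq:EB}
\end{equation}
where 1 and 2 label the two independent nuclei. A quark of color $j$ feels the tension $\kappa_j=|\lambda_j|$, where $\lambda_j$ are the eigenvalues of $E$ \cite{gi,nayak}. These are gauge invariant.

The field $\alpha^i(\bm x)$ is not a Gaussian random field, but its value at one point is exactly Gaussian. The corresponding short distance factorization was noted in Ref.~\cite{albacete}. We need all moments, so we give the argument. Differentiating the product $V$ gives
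\begin{equation}
\alpha^i=\sum_kV_{k-1}\left(\partial^i\Lambda_k+\frac i2[\Lambda_k,\partial^i\Lambda_k]+O(\epsilon^{3/2})\right)V_{k-1}^\dagger ,
\end{equation}
with the remainder measured in root mean square. The remainders sum to $O(\epsilon^{1/2})$. Each commutator has zero mean given the earlier layers, because $\av{\Lambda^a\partial^i\Lambda^b}\propto\delta^{ab}$, and has variance $O(\epsilon^2)$. The commutators therefore also sum to $O(\epsilon^{1/2})$. Given the earlier layers, $V_{k-1}$ is a fixed color rotation, and it leaves the law of $(\partial^1\Lambda_k,\partial^2\Lambda_k)$ unchanged. The leading terms are thus independent Gaussians. In the limit, $\alpha^i(\bm x)$ is Gaussian with
\begin{equation}
\av{\tr(X\alpha^i)\tr(Y\alpha^j)}=C^{ij}\tr XY,\qquad
C^{ij}=\tfrac12\,\partial_x^i\partial_y^jG(\bm x,\bm y)\big|_{\bm y=\bm x},
\end{equation}
for traceless $X$ and $Y$.

Call a traceless Hermitian Gaussian matrix $A$ standard if $\av{\tr XA\,\tr YA}=\tr XY$. Write the potentials of each nucleus as $C^{1/2}$ times a pair of independent standard matrices. Orthogonal rotations of such a pair preserve its law. The singular value decomposition of the $2\times2$ matrix $C_1^{1/2}C_2^{1/2}$ then gives
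\begin{equation}
E=\sum_n\sigma_n\,i[A_n,A_n'],
\label{eq:modes}
\end{equation}
where all $A_n$ and $A_n'$ are independent and standard, and $\sigma_1\ge\sigma_2$ are the singular values. There are two terms at $\tau=0^+$. We allow any number, since more will appear at later times.

For locally isotropic sources, $C_{1,2}^{ij}=c_{1,2}\delta^{ij}$ and
\begin{equation}
\sigma_1=\sigma_2=\sigma=\sqrt{c_1c_2}.
\end{equation}
Different collision systems then differ only in $\sigma$. For uniform nuclei with color charge variances $g^2\mu_{1,2}^2$ per unit area, $\sigma=g^4\mu_1\mu_2L/16\pi$. Here $L=\int dk^2\,k^2/(k^2+m_{\rm IR}^2)^2$ is the usual regulated logarithm. The regulators affect the scale of the field but not the shape of its distribution.

\subsection{Distribution of the string tension}

\subsubsection{Any number of colors}

Let $X={\rm diag}(x_1,\dots,x_N)$ and $x_{jk}=x_j-x_k$. Since $\tr(X\,i[A,A'])=\tr(i[X,A]A')$, averaging $\exp(i\sigma_n\tr X\,i[A,A'])$ over $A'$ gives $\exp(-\sigma_n^2\sum_{j<k}x_{jk}^2|A_{jk}|^2)$. The $|A_{jk}|^2$ are independent exponential variables of unit mean. Hence
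\begin{equation}
\Phi(x)\equiv\av{e^{i\tr XE}}=\prod_{j<k}\frac{h(x_{jk})}{x_{jk}},\qquad
h(t)=\frac{t}{\prod_n(1+\sigma_n^2t^2)}.
\label{eq:Phi}
\end{equation}
This Gaussian integral is familiar from Hoppe's matrix model \cite{kkn}. It describes the diagonal entries of $E$, whereas we need the eigenvalues.

The law of $E$ is invariant under color rotations, so $\Phi(x)=\av{I(x,\lambda)}$, where
\begin{equation}
I(x,\lambda)=\int dU\,e^{i\tr XUEU^\dagger}
={\rm const}\times\frac{\det(e^{ix_j\lambda_k})}{\Delta(x)\Delta(\lambda)},\qquad
\Delta(x)=\prod_{j<k}x_{jk},
\label{eq:hciz}
\end{equation}
is the Harish-Chandra--Itzykson--Zuber integral \cite{hciz}. We extract the eigenvalues with a difference operator, a method used for Macdonald processes \cite{bc}. Let $S_j$ shift $x_j$ by a real number $t\neq0$. The operator $\sum_jS_j$ multiplies every term of the determinant by $\sum_ke^{it\lambda_k}$. Apply it to $\Delta(x)\Phi(x)=\prod_{j<k}h(x_{jk})$ and use that $h$ is odd:
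\begin{equation}
\av{I(x,\lambda)\tr e^{itE}}
=\Phi(x)\sum_j\prod_{k\ne j}\frac{h(x_{jk}+t)}{h(x_{jk})}
=\frac{\Phi(x)}{h(t)}\oint\frac{dw}{2\pi i}\prod_{k=1}^N\frac{h(w-x_k+t)}{h(w-x_k)}.
\end{equation}
Here the $x_k$ are small and distinct, the contour is a small circle around them, and we used $h'(0)=1$. As $x\to0$, $I\to1$ with $|I|\le1$. We obtain
\begin{equation}
\boxed{\ \av{\tr e^{itE}}=\frac1{h(t)}\,\mathop{\rm Res}_{w=0}\left[\frac{h(w+t)}{h(w)}\right]^N .\ }
\label{eq:master}
\end{equation}
This is the Fourier transform of the exact eigenvalue density. When $h(t)/t$ is Gaussian it reduces to a contour formula of the type known for the Gaussian unitary ensemble \cite{bh}. The spectrum of a commutator was previously known at $N=\infty$ \cite{commutator}. It has compact support in that limit, so the tail found below requires finite $N$.

\subsubsection{Three colors}

Put $v=\sum_n\sigma_n^2$, so that $h(w)^{-3}=w^{-3}(1+3vw^2+\cdots)$. For $N=3$, Eq.~(\ref{eq:master}) becomes
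\begin{equation}
\chi(t)\equiv\tfrac13\av{\tr e^{itE}}=h'(t)^2+\tfrac12h(t)h''(t)+v\,h(t)^2 .
\label{eq:chi}
\end{equation}
For isotropic sources set $\sigma=1$ and $y=1/(1+t^2)$. Then $v=2$, $h=ty^2$, $h'=y^2(4y-3)$ and $h''=-12ty^3(2y-1)$. Using $t^2y=1-y$,
\begin{equation}
\chi=28y^6-42y^5+13y^4+2y^3 .
\end{equation}
The function $y^n$ is the Fourier transform of $e^{-|\lambda|}\theta_{n-1}(|\lambda|)/[2^n(n-1)!]$, where the reverse Bessel polynomials are
\begin{align*}
\theta_2&=x^2+3x+3,&\theta_4&=x^4+10x^3+45x^2+105x+105,\\
\theta_3&=x^3+6x^2+15x+15,&\theta_5&=x^5+15x^4+105x^3+420x^2+945x+945 .
\end{align*}
Adding the two signs of $\lambda$ gives $e^{-x}(7\theta_5-105\theta_4+260\theta_3+240\theta_2)/960$. The tension felt by a quark of randomly chosen color therefore has the distribution
\begin{equation}
\boxed{\ P(x)=\frac{7x^5-55x^3+15x^2+210x+210}{960}\,e^{-x},\qquad x=\frac\kappa\sigma\ge0 .\ }
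\label{eq:P}
\end{equation}
Its mean and relative variance follow at once:
\begin{equation}
\av\kappa=\frac{37}8\sigma,\qquad \av{\kappa^2}=32\sigma^2,\qquad
\frac{\av{\kappa^2}}{\av\kappa^2}-1=\frac{679}{1369}\simeq0.496 .
\label{eq:moments}
\end{equation}
For comparison, the relative variance is 0 for a fixed tension and 2 for the Bialas ansatz.

The exponential tail does not require isotropy. Suppose that the largest coefficient $\sigma_1$ in Eq.~(\ref{eq:modes}) occurs $\nu$ times. The singularities of $h$ nearest to the real axis are poles of order $\nu$ at $t=\pm i/\sigma_1$. By Eq.~(\ref{eq:chi}), $\chi$ has poles of order $2\nu+2$ there, with leading coefficient proportional to $\nu^2+\nu(\nu+1)/2\ne0$. Also $\chi=O(t^{-2})$ at large $|t|$ in any horizontal strip. We may therefore move the Fourier contour past the nearest pole, which gives
\begin{equation}
\frac{d\,{\rm Prob}}{d\kappa}\sim{\rm const}\times\kappa^{2\nu+1}e^{-\kappa/\sigma_1},\qquad\kappa\to\infty .
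\label{eq:tail}
\end{equation}

\subsubsection{Joint distribution of the three tensions}

An event generator needs the tensions of all three colors at the same point. We again take isotropic sources. Up to ordering and an overall sign, the eigenvalues are $\sigma(a,b,-a-b)$ with $a,b\ge0$. We show that
\begin{equation}
\begin{split}
p(a,b)&=\frac{(a-b)(2a+b)(a+2b)}{864}\,e^{-a-b}\,\big[27(a-b)+W(a,b)-W(b,a)\big],\\
W(a,b)&=e^{-a}\,(6a^2+6ab+26a+13b+40).
\end{split}
\label{eq:joint}
\end{equation}

Set $\sigma=1$. The product $\Delta^2\Phi=\prod_{j<k}x_{jk}^2/(1+x_{jk}^2)^2$ is integrable on the plane $\sum x_j=0$. Thus $\Phi$ is integrable on su(3), and Fourier inversion applies. The angular integral is Eq.~(\ref{eq:hciz}). Including the Jacobian $\Delta(\lambda)^2$, the eigenvalue density is proportional to
\begin{equation}
\Delta(\lambda)\int d^2x\,e^{-ix\cdot\lambda}\,h(x_{12})h(x_{23})h(x_{31}).
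\end{equation}
Now $4ih(t)$ is the Fourier transform of $\psi(u)=ue^{-|u|}$. At $\lambda=(a,b,-a-b)$ the integral is therefore proportional to
\[
J=\int_{-\infty}^\infty du\,\psi(u-a)\psi(u)\psi(u+b).
\]
Splitting the half line $u>0$ at $u=a$, we find that it contributes $e^{-a-b}H(a,b)$, with
\begin{align}
H(a,b)&=\int_0^\infty du\,(u-a)u(u+b)e^{-u}
+e^{-a}\int_0^\infty du\,u(u+a)(u+a+b)\,(e^{-3u}-e^{-u})\nonumber\\
&=6-2(a-b)-ab-\tfrac4{27}W(a,b).
\end{align}
The half line $u<0$ contributes $-e^{-a-b}H(b,a)$. This proves Eq.~(\ref{eq:joint}) up to normalization. Without the factor $1/864$, the term $27(a-b)$ integrates to $2268$ over the quadrant and the $W$ terms integrate to $-1404$, which fixes the constant.

This derivation does not use Eq.~(\ref{eq:master}), so it provides a check. It gives $P(0)=\frac23\int p(0,b)\,db=7/32$, and the largest tension $a+b$ gives the tail $7x^5e^{-x}/960$. Both agree with Eq.~(\ref{eq:P}).

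\subsection{Proper time evolution}

At $\tau>0$ we work to lowest order in each source. We take uniform isotropic nuclei whose spectra $G(k)$ agree up to normalization. Then $\alpha^i=\partial^i\sum_k\Lambda_k$, and each Fourier mode of the longitudinal field evolves as $E(\tau,\bm k)=J_0(k\tau)E(0,\bm k)$ \cite{kmw}.

The field at one point remains a commutator that is bilinear in two independent Gaussian fields. Let $[\,\cdot\,]_G$ denote the average with the normalized weight proportional to $k^2G(k)\,d^2k$. With respect to this weight, and with the sign of one momentum reversed, the kernel of the bilinear form is
\begin{equation}
K_\tau(\bm k,\bm k')=2\sigma\cos\phi\;J_0(|\bm k-\bm k'|\tau),
\end{equation}
where $\phi$ is the angle between the momenta. The kernel is square integrable, so its singular value decomposition again puts $E$ in the form (\ref{eq:modes}). The sum converges in mean square, and the product defining $h$ converges locally uniformly away from its poles. Equations (\ref{eq:Phi})--(\ref{eq:chi}) and (\ref{eq:tail}) therefore remain valid.

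The singular values can be found explicitly. The addition theorem $J_0(|\bm k-\bm k'|\tau)=\sum_lJ_l(k\tau)J_l(k'\tau)e^{il\phi}$ gives
\begin{equation}
K_\tau=\sigma\sum_{l=-\infty}^\infty e^{il\phi}\big[J_{l-1}(k\tau)J_{l-1}(k'\tau)+J_{l+1}(k\tau)J_{l+1}(k'\tau)\big].
\end{equation}
Each angular momentum block is positive semidefinite and has rank at most two. Its nonzero eigenvalues are those of the Gram matrix of the two Bessel functions. Hence the $\sigma_n(\tau)$ are the eigenvalues of the matrices
\begin{equation}
\sigma\begin{pmatrix}p_{l-1}&q_l\\ q_l&p_{l+1}\end{pmatrix},\qquad
p_l=[J_l(k\tau)^2]_G,\quad q_l=[J_{l-1}(k\tau)J_{l+1}(k\tau)]_G,\quad l\in\mathbb Z .
\label{eq:blocks}
\end{equation}
Together with Eq.~(\ref{eq:master}), this determines the distribution at every proper time. At $\tau=0$ only $l=\pm1$ contribute, and we recover $\sigma_1=\sigma_2=\sigma$.

At late times many modes contribute. Assume that $[k^2]_G$ and $[k^{-2/3}]_G$ are finite, as they are in the regulated MV model. The uniform bound $|J_l(x)|\le x^{-1/3}$ \cite{landau} implies $\sigma_1=O(\tau^{-2/3})$. The Bessel sum rules give $\sum p_l=1$ and $\sum l^2p_l=\tau^2[k^2]_G/2$. By Chebyshev's inequality, at least half of $\sum p_l$ comes from $|l|\le\tau[k^2]_G^{1/2}$. The Cauchy--Schwarz inequality then gives $v\ge2\sigma^2\sum p_l^2\ge{\rm const}/\tau$ at large $\tau$. Thus $\sigma_1^2/v\to0$, and
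\begin{equation}
\Phi(x/\sqrt v)\longrightarrow\exp\Big(-\sum_{j<k}x_{jk}^2\Big).
\end{equation}
The rescaled field becomes a Gaussian color matrix, as in a rope with many charges \cite{biro,jeon}. In the dilute glasma, Gaussian rope statistics is the late time limit of the initial law (\ref{eq:P}).

\section{Results for particle production}

We now treat the field as locally constant and Abelian along its own color direction. The Schwinger formula is used locally in this way in string models \cite{topor,pirner} and, with a different Abelian projection, in Ref.~\cite{wagashi}. Unless stated otherwise we use the initial SU(3) distribution (\ref{eq:P}).

\subsection{Transverse momentum spectrum}

\subsubsection{Locally constant fields}

In an electric field, the mean number of pairs of one flavor produced per unit four-volume is given by \cite{nikishov,gi,tanji}
\begin{equation}
\frac{d\Gamma}{d^2p_T}=\frac1{4\pi^3}\sum_j\kappa_je^{-\pi m_T^2/\kappa_j},\qquad
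\Gamma=\frac1{4\pi^3}\sum_j\kappa_j^2e^{-\pi m^2/\kappa_j},
\label{eq:local}
\end{equation}
where $m_T^2=m^2+p_T^2$. Define
\begin{equation}
T=\sqrt{\frac\sigma{4\pi}}=\sqrt{\frac{2\av\kappa}{37\pi}},\qquad
k_n(z)=\int_0^\infty dx\,x^{n-1}e^{-x-z^2/4x}=2\Big(\frac z2\Big)^nK_n(z).
\label{eq:T}
\end{equation}
Integrating Eq.~(\ref{eq:P}) term by term,
\begin{equation}
F_r(z)\equiv\av{x^re^{-z^2/4x}}
=\frac{7k_{r+6}-55k_{r+4}+15k_{r+3}+210k_{r+2}+210k_{r+1}}{960}.
\label{eq:F}
\end{equation}
The averaged spectrum, rate and width are
\begin{equation}
\boxed{\ \frac{d\av\Gamma}{d^2p_T}=\frac{3\sigma}{4\pi^3}F_1\Big(\frac{m_T}T\Big),\qquad
\av\Gamma=\frac{3\sigma^2}{4\pi^3}F_2\Big(\frac mT\Big),\qquad
\av{p_T^2}=\frac\sigma\pi\,\frac{F_3(m/T)}{F_2(m/T)} .\ }
\label{eq:rates}
\end{equation}

Since $K_n(z)\sim\sqrt{\pi/2z}\,e^{-z}$, the spectrum behaves as $m_T^{13/2}e^{-m_T/T}$ at large $m_T$. A thermal tail thus arises without rescattering and without an ansatz for the fluctuations. At equal mean tension, $T$ is smaller by the factor $2/\sqrt{37}$ than the Bialas temperature quoted in Ref.~\cite{topor}. The prefactor is large, so Eq.~(\ref{eq:rates}) should be used in full at moderate $m_T$. For anisotropic sources, Eq.~(\ref{eq:tail}) gives the asymptotic slope $T=\sqrt{\sigma_1/4\pi}$ by the same integral.

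The joint distribution also fixes the slope for gluons. Their tensions are the eigenvalue differences $\sigma|a-b|$, $\sigma(2a+b)$ and $\sigma(a+2b)$ \cite{gi}. None exceeds twice the largest quark tension. On the other hand, $2a+b\ge2a$, and $p(a,b)\ge{\rm const}\times e^{-a}$ for large $a$ and $0<b<1$. The gluon tension therefore has the tail $e^{-\kappa/2\sigma}$ up to powers, and its asymptotic slope is $T_g=\sqrt2\,T$.

\subsubsection{Fields of finite duration}

To combine fluctuations with nonadiabatic production, we model the time profile by the soliton-like pulse $\kappa/\cosh^2(t/\tau_0)$ used in Refs.~\cite{prozorkevich,levai}. The duration $\tau_0$ is fixed, and the amplitude is distributed according to Eq.~(\ref{eq:P}). Put $u=\kappa\tau_0$, $\omega_\pm=\sqrt{m_T^2+(p_z\pm u)^2}$ and $\delta=\omega_+-\omega_-$. The exact occupation number after the pulse is \cite{nn}
\begin{equation}
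n=e^{-\pi\tau_0(\omega_++\omega_--2u)}\;
\frac{\big(1-e^{-\pi\tau_0(2u+\delta)}\big)\big(1-e^{-\pi\tau_0(2u-\delta)}\big)}
{\big(1-e^{-2\pi\tau_0\omega_+}\big)\big(1-e^{-2\pi\tau_0\omega_-}\big)} .
\label{eq:sauter}
\end{equation}
We define the slope by $1/T_*=-\lim_{m_T\to\infty}m_T^{-1}\ln\av{\int dp_z\,n}$.

Rescale $u$ and $p_z$ by $m_T$. Since $|\delta|<2u$, the fraction in Eq.~(\ref{eq:sauter}) is bounded at large $m_T$, and it tends to one uniformly on compact sets with $u>0$. The polynomial in $P$ contributes only powers of $m_T$. The remaining factor is $e^{-m_T\mathcal S}$, with
\begin{equation}
\mathcal S=\frac u{\sigma\tau_0}+\pi\tau_0\Big[\sqrt{1+(p_z+u)^2}+\sqrt{1+(p_z-u)^2}-2u\Big].
\end{equation}
The bracket is at least $2\max(|p_z|-u,0)$, so $\mathcal S$ grows linearly in all directions and Laplace's method gives $1/T_*=\inf\mathcal S$. The function $\mathcal S$ is convex and even in $p_z$, so the infimum lies at $p_z=0$. There
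\[
\mathcal S=\frac{\sqrt{1+u^2}-cu}{T_0},\qquad T_0=\frac1{2\pi\tau_0},\qquad c=1-\frac{T_0^2}{2T^2}.
\]
The infimum of the numerator over $u>0$ is $\sqrt{1-c^2}$ for $c>0$ and $1$ for $c\le0$. Hence
\begin{equation}
T_*=\begin{cases}
T\,\big(1-T_0^2/4T^2\big)^{-1/2},&T_0\le\sqrt2\,T,\\[2pt]
T_0,&T_0\ge\sqrt2\,T .
\end{cases}
\label{eq:Tstar}
\end{equation}
The tail is exponential in $m_T$ for every duration. For long pulses its slope is set by rare strong fields. For $\tau_0\le(2\pi\sigma)^{-1/2}$ it is set by the duration alone.

\subsection{Flavor suppression factors}

\subsubsection{Effective string tension}

Equation (\ref{eq:rates}) replaces the suppression factor (\ref{eq:fixed}) by
\begin{equation}
\gamma_Q=\frac{F_2(m_Q/T)}{F_2(m_q/T)}\equiv\exp\Big[-\frac{\pi(m_Q^2-m_q^2)}{\kappa_{\rm eff}}\Big].
\label{eq:gamma}
\end{equation}
The second form defines the tension that a fit without fluctuations would return.

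Let $\av{\cdot}_m$ be the average with weight $P\kappa^2e^{-\pi m^2/\kappa}$. Then $-d\ln\av\Gamma/d(\pi m^2)=\av{1/\kappa}_m$. The derivative of this quantity with respect to $\pi m^2$ is minus the variance of $1/\kappa$, so it decreases strictly. Its mean over the interval $[m_q^2,m_Q^2]$ is $1/\kappa_{\rm eff}$. It follows that $\kappa_{\rm eff}$ increases with both masses. Equations (\ref{eq:moments}) and (\ref{eq:F}) give
\begin{equation}
\kappa_{\rm eff}>\frac{\av{\kappa^2}}{\av\kappa}=\frac{2048}{1369}\av\kappa,\qquad
\kappa_{\rm eff}\sim\pi Tm_Q\quad(m_Q\to\infty).
\label{eq:keff}
\end{equation}
A tension fitted to these flavor ratios overestimates the mean tension by more than 49\%, and no single value describes all flavors.

Table~\ref{tab:1} illustrates the size of the effect. As usual in string models, we treat a diquark as an elementary antitriplet and leave out spin counting factors. We choose $T=58$ MeV and masses that are even multiples of $T$. The first three masses are close to the constituent values 230, 350 and $550\pm50$ MeV of Ref.~\cite{topor}, and each strange quark in a diquark adds $m_s-m_q$. This choice gives $\gamma_s=0.54$, close to the value 0.55 in the $\kappa=2$ GeV/fm parameter set of Ref.~\cite{topor}. The mean tension, however, is only $\av\kappa=0.99$ GeV/fm.

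At equal $\gamma_s$, the fluctuations enhance $qq$, $qs$ and $ss$ diquarks by factors 1.26, 1.69 and 2.62 relative to a fixed tension. They also make $\av{p_T^2}$ 41\% larger for $ss$ diquarks than for light quarks, whereas a fixed tension gives equal widths. Both effects go in the direction that led Ref.~\cite{topor} to use a larger tension for multi-strange hyperons.

The $ss$ yield also distinguishes between fluctuation laws. Inserted in Eq.~(\ref{eq:local}), the Bialas law gives a rate proportional to $(z^2+3z+3)e^{-z}$ with $z\propto m$, and $\gamma_s=0.54$ requires $z=2.24$ for the light quark. With this common calibration, $\gamma_{ss}$ is 0.0039 for a fixed tension, 0.010 for the glasma and 0.022 for the Bialas law.

\subsubsection{Chromomagnetic field}

The initial magnetic field is as strong on average as the electric one. Let $b_j$ be the diagonal entries of $B$ in the eigenbasis of $E$. In this Abelian projection, the $j$th term of $\Gamma$ in Eq.~(\ref{eq:local}) acquires the factor $(\pi b_j/\kappa_j)\coth(\pi b_j/\kappa_j)$ \cite{nikishov,tanji}. Call the resulting rate $\Gamma_B$. We show that, for every mass,
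\begin{equation}
1\le\frac{\av{\Gamma_B}}{\av\Gamma}\le\pi\beta\coth\pi\beta,\qquad
\beta^2=\frac{\av{p_T^2}}{m^2+\av{p_T^2}},
\label{eq:mag}
\end{equation}
with $\av{p_T^2}$ given by Eq.~(\ref{eq:rates}).

The lower bound is $x\coth x\ge1$. For the upper bound, rotate the transverse index of $\alpha_2^i$ in Eq.~(\ref{eq:EB}). This shows that $E\cos\vartheta+B\sin\vartheta$ has the same law as $E$. Let $f$ be even with $f''(\lambda)=e^{-\pi m^2/|\lambda|}$. The second derivative of $\av{\tr f(E\cos\vartheta+B\sin\vartheta)}$ at $\vartheta=0$ must vanish, which gives
\begin{equation}
\Big\langle\sum_jf''(\lambda_j)\,b_j^2+\sum_{j\ne k}\frac{f'(\lambda_j)-f'(\lambda_k)}{\lambda_j-\lambda_k}\,|B_{jk}|^2\Big\rangle
=\Big\langle\sum_j\lambda_jf'(\lambda_j)\Big\rangle .
\end{equation}
Differentiation under the average is allowed because $f''$ is bounded. The terms with $j\ne k$ are nonnegative because $f$ is convex. Comparing derivatives shows that $f'(\kappa)\le\kappa^2e^{-\pi m^2/\kappa}/(\kappa+\pi m^2)$. Consequently
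\begin{equation}
\Big\langle\frac{b^2}{\kappa^2}\Big\rangle_m\le\Big\langle\frac\kappa{\kappa+\pi m^2}\Big\rangle_m
\le\frac{\av\kappa_m}{\av\kappa_m+\pi m^2}=\beta^2 ,
\end{equation}
where we used concavity and $\av\kappa_m=\pi\av{p_T^2}$. Finally, $\pi\sqrt w\coth\pi\sqrt w=1+2\sum_{n\ge1}w/(w+n^2)$ is increasing and concave in $w$. Jensen's inequality then gives Eq.~(\ref{eq:mag}).

For large masses, $\av{p_T^2}\sim2mT$, so the relative magnetic correction is $O(T/m)$. Both the exponent and the leading prefactor of the total rate are unchanged. For light quarks the bound allows a correction of order one, which is not included in Table~\ref{tab:1}.

\section{Summary and Conclusions}

We have derived the distribution of the string tension in the glasma. The initial field at a point is a sum of two commutators of Gaussian matrices, to all orders in the sources, and Eq.~(\ref{eq:master}) gives its spectrum. For three colors and isotropic sources, the distribution is a fifth degree polynomial times an exponential. At lowest order in the sources the same formula covers all proper times and connects this law to Gaussian rope statistics.

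These results turn the fluctuation hypothesis of Ref.~\cite{topor} into a prediction with one scale. The exponential tail produces thermal slopes, Eqs.~(\ref{eq:T}) and (\ref{eq:Tstar}). The increase of the effective tension with mass is fixed by Eq.~(\ref{eq:gamma}). For constituent masses, the doubly strange diquark yield differs by more than a factor of two from those of both a fixed tension and the Bialas ansatz.

The statements about the field are exact in the classical MV model, to the stated order in the sources and for given nucleon positions. The statements about particles need further assumptions. The locally constant Abelian approximation is not controlled by a small parameter in the glasma. Equations (\ref{eq:Tstar}) and (\ref{eq:mag}) quantify two corrections to it, but spatial gradients, the transverse fields at $\tau>0$ and back reaction are omitted. The scale $\sigma$ depends on the regulators, and in Table~\ref{tab:1} it is calibrated rather than predicted. We have not computed hadron yields or refitted the nuclear modification factors. That step requires sampling Eq.~(\ref{eq:joint}) in a fragmentation code and averaging over the collision geometry. The $\Xi$ and $\Omega$ yields would then test the shape of the fluctuations as well as their presence.

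\appendix*
\section{Table}

The entries follow from Eq.~(\ref{eq:F}), the recurrence $k_{n+1}=nk_n+(z^2/4)k_{n-1}$ and standard values of $K_0$ and $K_1$.

\begin{table}[h]
\caption{Suppression factors and widths for $T=58$ MeV, i.e., $\sigma=0.214$ GeV/fm. The factor $\gamma_Q^{\rm fixed}$ is Eq.~(\ref{eq:fixed}) with the tension chosen to give the same $\gamma_s$.}
\label{tab:1}
\begin{tabular}{cccccccc}
\hline\hline
Flavor & $m$ (MeV) & $m/T$ & $F_2$ & $\gamma_Q$ & $\kappa_{\rm eff}/\sigma$ & $\gamma_Q/\gamma_Q^{\rm fixed}$ & $\pi\av{p_T^2}/\sigma$\\
\hline
$q$  & 232 & 4  & 18.66 & 1      & --   & 1    & 8.72\\
$s$  & 348 & 6  & 10.07 & 0.540  & 8.11 & 1    & 9.27\\
$qq$ & 580 & 10 & 1.762 & 0.0944 & 8.90 & 1.26 & 10.68\\
$qs$ & 696 & 12 & 0.607 & 0.0325 & 9.34 & 1.69 & 11.49\\
$ss$ & 812 & 14 & 0.190 & 0.0102 & 9.81 & 2.62 & 12.33\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
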